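\documentclass[final,12pt]{elsarticle}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Mix}{Mix}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newenvironment{proof}{\textit{Proof.}}{\hfill $\Box$ \\}

\begin{document}

\begin{frontmatter}

\title{On polynomial bounds for the chromatic number of graphs with
bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hereditary class is $\chi$-dense if it satisfies the analogue of
R\"odl's theorem for the chromatic number. Such classes are known to
have exponential $\chi$-binding functions. We prove that every
$\chi$-dense class of bounded VC-dimension is polynomially
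$\chi$-bounded. The proof works for general subadditive set
functions. As a second application, we show that for every
$0<\eps\leq 1/2$, a graph with $n$ vertices, mim-width $k$ and clique
number $\omega$ can be colored with
$n^{\eps}\omega^{O(k\log(2k)+\log(1/\eps))}$ colors. Thus graphs of
bounded mim-width are polynomially $\chi$-bounded up to a factor
$n^\eps$, and the dependence of the exponent on $k$ is optimal up to
the logarithm. A similar bound holds for graphs of bounded
VC-dimension that exclude an induced minor. We do not remove the
factor $n^\eps$ for mim-width, and we show that the graphs of
mim-width at most three do not form a $\chi$-dense class.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A hereditary class of graphs is \emph{$\chi$-bounded} if there is a
function $f$, called a \emph{binding function}, such that
$\chi(G)\leq f(\omega(G))$ for every graph $G$ in the class. It is
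\emph{polynomially $\chi$-bounded} if $f$ can be chosen to be a
polynomial. Bria\'nski, Davies, and Walczak~\cite{BDW} showed that the
second property is strictly stronger than the first, disproving a
conjecture of Esperet. This leaves the problem of finding qualitative
conditions that do force a polynomial bound.

A natural candidate comes from Nguyen's proof that $P_5$-free graphs
are polynomially $\chi$-bounded~\cite{Nguyen}. A graph $F$ is
\emph{$(\eps,\chi)$-dense} if the non-neighbors of each vertex induce
a subgraph with chromatic number less than $\eps\chi(F)$. A hereditary
class is \emph{$\chi$-dense} if for every $\eps>0$ there is $\delta>0$
such that each graph $G$ in the class has an $(\eps,\chi)$-dense
induced subgraph $F$ with $\chi(F)\geq\delta\chi(G)$. This is a
chromatic version of the conclusion of R\"odl's theorem~\cite{Rodl}.
Linearly $\chi$-bounded classes are $\chi$-dense, and $\chi$-dense
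classes have exponential binding functions~\cite{Nguyen,NO}. We prove
that, for classes of bounded VC-dimension, being $\chi$-dense forces a
polynomial binding function. No assumption is made on how $\delta$
depends on $\eps$.

Our second subject is mim-width, a parameter defined by
Vatshelle~\cite{Vatshelle} that is bounded on interval graphs,
permutation graphs, and graphs of bounded clique-width. Polynomial
$\chi$-boundedness is known for bounded clique-width~\cite{BP} and for
bounded twin-width~\cite{BT}, but not for bounded mim-width.
Nikabadi and Rz\k{a}\.zewski~\cite{NR} recently proved
$\chi$-boundedness for the more general graphs of bounded sim-width
(see also \cite[Problem 5.5]{Abrishami}), and they report an
independent proof by Bria\'nski, Giocanti, Legrand-Duchesne, Micek,
Oum, and Walczak. The binding functions in~\cite{NR} come from
repeated applications of Ramsey's theorem. We show that an $n$-vertex
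graph $G$ of mim-width at most $k$ satisfies
\[
\chi(G)\leq n^{\eps}\,\omega(G)^{O(k\log(2k)+\log(1/\eps))}
\]
for every $0<\eps\leq1/2$. This falls short of polynomial
$\chi$-boundedness by the factor $n^\eps$. It does establish an
off-diagonal Erd\H{o}s--Hajnal property: $G$ has a stable set of size
$n^{1-\eps}$ or a clique of size $n^{\delta}$, where $\delta>0$
depends only on $k$ and $\eps$.

The closest earlier work concerns the Erd\H{o}s--Hajnal conjecture for
graphs of VC-dimension $d$. It was proved by Nguyen, Scott, and
Seymour~\cite{NSS}, and Hanneke and Shaeiri~\cite{HS} obtained the
optimal exponent $\Theta(1/d)$. These theorems give a clique or a
stable set whose size is a small power of $n$, which is not enough for
either of the results above. We use two ideas that appear
in~\cite{HS}: a weighted count of shattered sets, and the repeated
joining of two sets on which few vertices are mixed. The new ingredient
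is Lemma~\ref{lem:local}, which makes this scheme work when sets are
measured by an arbitrary subadditive function, such as the chromatic
number, instead of by their cardinality.

Section~\ref{sec:def} contains the notation and the known results that
we need. In Section~\ref{sec:cliques} we give a general sufficient
condition for a graph of bounded VC-dimension to have a large clique.
It is applied to $\chi$-dense classes in Section~\ref{sec:dense}, to
mim-width in Section~\ref{sec:mim}, and to graphs excluding an induced
minor in Section~\ref{sec:minor}. In Section~\ref{sec:example} we
construct graphs of mim-width at most three whose $(1/2,\chi)$-dense
induced subgraphs all have comparatively small chromatic number.

\section{Definitions and basic results}\label{sec:def}

Graphs are finite and simple, and logarithms are in base $2$. We write
$[p]=\{1,\dots,p\}$, and $\sd$ for the symmetric difference. All
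constants hidden in the notation $O(\cdot)$ are absolute.

Let $G=(V,E)$ be a graph. We write $N(v)$ for the set of neighbors of
$v$, and $N(A)=\bigcup_{v\in A}N(v)$. The chromatic number, clique
number and stability number are denoted by $\chi$, $\omega$ and
$\alpha$. Applied to a set of vertices, they refer to the subgraph
that it induces. Two disjoint sets are \emph{anticomplete} if no edge
joins them. For a nonempty set $K\subseteq V$, let
\[
\Mix(K)=\bigcup_{x,x'\in K}\bigl(N(x)\sd N(x')\bigr),\qquad
D(K)=\{x\in V: |N(x)\cap K|\geq |K|/2\}.
\]
A vertex outside $\Mix(K)$ is adjacent to all or to none of the
vertices of $K$.

A set $R\subseteq V$ is \emph{shattered by} $X\subseteq V$ if every
subset of $R$ equals $N(x)\cap R$ for some $x\in X$. The
\emph{VC-dimension} of $G$ is the maximum size of a set shattered by
$V$. The letters $d$ and $k$ always denote positive integers.

A \emph{weight function} is a map $\nu:V\to\mathbb{R}_{\geq0}$,
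extended to sets by $\nu(S)=\sum_{v\in S}\nu(v)$. A \emph{submeasure}
is a map $\varphi:2^V\to\mathbb{R}_{\geq0}$ such that
$\varphi(\emptyset)=0$ and
$\varphi(X)\leq\varphi(X\cup Y)\leq\varphi(X)+\varphi(Y)$ for all
$X,Y\subseteq V$. The chromatic number is a submeasure.

Haussler's packing theorem says that a set system of VC-dimension at
most $d$ on a probability space has at most
$e(d+1)(2e/\eta)^d\leq(30/\eta)^d$ members whose pairwise symmetric
differences have measure greater than $\eta$, for $0<\eta\leq 1$.
Taking a maximal such collection as the set of centers gives the
following form.

\begin{theorem}\emph{\cite{Haussler}}\label{thm:packing}
Let $G$ have VC-dimension at most $d$, let $\nu$ be a weight function
with $\nu(V)\leq m$, and let $0<r\leq m$. Every $X\subseteq V$ can be
partitioned into at most $(30m/r)^d$ parts so that each part $P$
contains a vertex $x_P$ with $\nu(N(x)\sd N(x_P))\leq r$ for all
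$x\in P$.
\end{theorem}

For a fixed set $U\subseteq V$, the set system
$\{N(x)\sd U:x\in V\}$ has the same VC-dimension as $G$. We need a
weak form of the $\eps$-net theorem for these systems.

\begin{theorem}\emph{\cite{HW,BEHW}}\label{thm:net}
There is an absolute constant $c_0\geq1$ with the following property.
Let $G$ have VC-dimension at most $d$, let $U,W\subseteq V$, let $\nu$
be a weight function with $\nu(W)\leq m$, and let $0<r\leq m/2$. Then
there is $S\subseteq W$ with $|S|\leq c_0d(m/r)^2$ that intersects
$N(x)\sd U$ for every vertex $x$ such that
$\nu((N(x)\sd U)\cap W)\geq r$.
\end{theorem}

A \emph{branch decomposition} of $G$ is a tree whose internal nodes
have degree three and whose leaves are the vertices of $G$. Each edge
of the tree defines a \emph{cut} $(V_1,V_2)$, that is, a bipartition
of $V$. The graph has \emph{mim-width} at most $k$ if it has a branch
decomposition such that, for each of these cuts, the bipartite graph
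of the edges between $V_1$ and $V_2$ has no induced matching of size
$k+1$.

We will use mim-width only through the next lemma. Its first part is
standard (see~\cite{BV}).

\begin{lemma}\label{lem:mim}
Let $G$ have mim-width at most $k$.
\begin{enumerate}[(1)]
\item Every $Y\subseteq V$ with $|Y|\geq2$ has a partition $(Y_1,Y_2)$
with $|Y_1|,|Y_2|\leq 2|Y|/3$ such that every $A\subseteq Y_1$ has a
subset $A'$ with $|A'|\leq k$ and $N(A')\cap Y_2=N(A)\cap Y_2$.
\item The VC-dimension of $G$ is at most $6k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a branch decomposition as in the definition, and let $|Y|\geq2$.
We claim that some cut has at most $2|Y|/3$ vertices of $Y$ on each
side. Otherwise, orient each edge of the tree towards the side with
more than $2|Y|/3$ of them, and take a sink. It is not a leaf, because
$2|Y|/3>1$. So it has three branches, each with fewer than $|Y|/3$
vertices of $Y$, which is impossible.

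For (1), let $(Y_1,Y_2)$ be the partition of $Y$ given by such a cut,
and let $A'\subseteq A$ be minimal with
$N(A')\cap Y_2=N(A)\cap Y_2$. Each vertex of $A'$ has a neighbor in
$Y_2$ that is adjacent to no other vertex of $A'$. These pairs form an
induced matching of the cut, so $|A'|\leq k$.

For (2), let $R$ be shattered by $V$, with $|R|\geq2$, and let
$s=\lceil|R|/3\rceil$. By the claim, there are a cut $(V_1,V_2)$ and
distinct vertices $u_1,\dots,u_s\in R\cap V_1$ and
$v_1,\dots,v_s\in R\cap V_2$. Choose $x_i$ with
$N(x_i)\cap R=\{u_i,v_i\}$. The edges $x_iv_i$ with $x_i\in V_1$ form
an induced matching of the cut, and so do the edges $x_iu_i$ with
$x_i\in V_2$. Hence $s\leq2k$.
\end{proof}

\section{Finding large cliques in graphs with bounded
VC-dimension}\label{sec:cliques}

In this section $G=(V,E)$ has VC-dimension at most $d$, and $\varphi$
is a submeasure on $V$. For $0<c\leq1/2$, we say that $\varphi$ is
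\emph{$c$-cohesive} if every $X\subseteq V$ with $\varphi(X)\geq1/c$
has a subset $A$ such that
\begin{itemize}
\item $\varphi(A)\geq c\,\varphi(X)$, and
\item $\varphi(X\cap D(K))\geq c\,\varphi(X)$ for every nonempty
$K\subseteq A$.
\end{itemize}

We will show that a cohesive submeasure is bounded by a polynomial in
$\omega(G)$. The plan is to find a clique $K_1$ in $A$, and then a
clique $K_2$ in $X\cap D(K_1)$ such that few vertices of $K_1$ belong
to $\Mix(K_2)$. Then a constant fraction of $K_1$ can be added to
$K_2$. For a polynomial bound, the condition on $\Mix(K_2)$ must cost
only a constant factor at each level of the recursion. We keep track
of this cost with the quantity
\[
Z(X,\nu)=\sum_{R\text{ shattered by }X}\ \prod_{v\in R}\nu(v),
\]
where $X\subseteq V$ and $\nu$ is a weight function. It is
nondecreasing in both arguments. We have $Z(\emptyset,\nu)=0$, and
$Z(X,\nu)\geq Z(X,0)=1$ when $X\neq\emptyset$.

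The last part of the following lemma is a weighted form of Pajor's
argument for the Sauer--Shelah lemma~\cite{Pajor}.

\begin{lemma}\label{lem:Z}
Let $X\subseteq V$ be nonempty, and let $\nu,\mu$ be weight functions.
\begin{enumerate}[(1)]
\item $Z(X,\lambda\nu)\leq\lambda^dZ(X,\nu)$ for every $\lambda\geq1$.
\item $Z(X,\nu+\mu)\leq(1+\mu(V))^dZ(X,\nu)$.
\item There are numbers $q_v\geq0$, for $v\in V$, such that
$\sum_{v\in V}\nu(v)q_v\leq d$ and, for every $v$,
\[
Z(X\cap N(v),\nu)+Z(X\setminus N(v),\nu)\leq(1+q_v)Z(X,\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi_\nu(R)=\prod_{v\in R}\nu(v)$. Shattered sets have at most
$d$ elements, which gives (1). For (2), expand
$\pi_{\nu+\mu}(R)=\sum_{Q\subseteq R}\pi_\nu(R\setminus Q)\pi_\mu(Q)$.
Subsets of a set shattered by $X$ are shattered by $X$, so
\[
Z(X,\nu+\mu)\leq Z(X,\nu)\sum_{|Q|\leq d}\pi_\mu(Q)
\leq Z(X,\nu)\sum_{j=0}^d\mu(V)^j\leq(1+\mu(V))^dZ(X,\nu).
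\]

For (3), define $q_v$ so that $q_vZ(X,\nu)$ is the sum of $\pi_\nu(R)$
over the sets $R$ such that $v\notin R$ and $R\cup\{v\}$ is shattered
by $X$. In $\sum_v\nu(v)q_vZ(X,\nu)$, the term $\pi_\nu(R')$ of each
set $R'$ shattered by $X$ occurs $|R'|\leq d$ times. This proves the
first inequality. A set shattered by $X\cap N(v)$ or by
$X\setminus N(v)$ does not contain $v$ and is shattered by $X$. If $R$
is shattered by both, then $R\cup\{v\}$ is shattered by $X$. This
proves the second one.
\end{proof}

The next lemma finds a set of vertices with similar neighborhoods. Its
loss depends neither on $\nu(V)$ nor on $\varphi$.

\begin{lemma}\label{lem:local}
There is an absolute constant $c_1\geq 1$ with the following property.
For every weight function $\nu$ and every $X\subseteq V$ with
$\varphi(X)>0$, there is a nonempty $X'\subseteq X$ such that
$\nu(N(x)\sd N(x'))\leq1/2$ for all $x,x'\in X'$, and
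\[
\frac{\varphi(X')}{Z(X',\nu)^5}\geq
(c_1d)^{-2d}\,\frac{\varphi(X)}{Z(X,\nu)^5}.
\]
\end{lemma}

\begin{proof}
After passing to a subset, we may assume that $X$ maximizes
$\varphi(Y)/Z(Y,\nu)^5$ over its nonempty subsets $Y$. Put
$z(Y)=Z(Y,\nu)/Z(X,\nu)$. Then
\begin{equation}\label{eq:max}
z(Y)\leq1\quad\text{and}\quad\varphi(Y)\leq z(Y)^5\varphi(X)
\qquad\text{for every }Y\subseteq X.
\end{equation}
Let the numbers $q_v$ be given by Lemma~\ref{lem:Z}(3).

For each $v\in V$, let $M_v$ be the one of the sets $X\cap N(v)$ and
$X\setminus N(v)$ with the smaller value of $z$, breaking ties
arbitrarily. We first show that $M_v$ is small when $q_v$ is small.
Let $a=z(M_v)$ and $b=z(X\setminus M_v)$, so that $a\leq b\leq1$ and
$a+b\leq1+q_v$. By subadditivity and~\eqref{eq:max},
\[
1\leq a^5+b^5\leq a^5+b\leq a^5+1+q_v-a .
\]
Hence $a(1-a^4)\leq q_v$. If $q_v\leq1/2$, then $a\leq3/4$, so
$a^4<1/2$ and $a\leq2q_v$. Therefore
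\begin{equation}\label{eq:minority}
\varphi(M_v)\leq32\,q_v^5\,\varphi(X)\qquad\text{whenever }q_v\leq1/2.
\end{equation}
Moreover, $q_v=0$ implies $a=0$, that is, $M_v=\emptyset$.

Let $U$ be the set of vertices $v$ with $M_v=X\setminus N(v)$. For
$x\in X$, define
\[
F(x)=\{v\in V:x\in M_v\}=N(x)\sd U.
\]
Notice that $F(x)\sd F(x')=N(x)\sd N(x')$. Let $h$ be the least
integer with $2^h\geq512c_0d$, and let
\[
W=\{v:q_v>2^{-h}\},\qquad
W_i=\{v:2^{-i-1}<q_v\leq2^{-i}\}\quad(i\geq h).
\]
Since $\sum_v\nu(v)q_v\leq d$, we have $\nu(W)\leq2^hd$ and
$\nu(W_i)\leq2^{i+1}d$.

For each $i\geq h$, apply Theorem~\ref{thm:net} to $W_i$ with
$m=2^{i+1}d$ and $r=2^{-i}d$. We get a set $S_i\subseteq W_i$ of at
most $2^{4i+2}c_0d$ vertices that intersects every $F(x)$ with
$\nu(F(x)\cap W_i)\geq2^{-i}d$. Let $X_1$ be obtained from $X$ by
deleting all the sets $M_v$ with $v\in\bigcup_iS_i$.
By~\eqref{eq:minority},
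\[
\frac{\varphi(X\setminus X_1)}{\varphi(X)}\leq
\sum_{i\geq h}2^{4i+2}c_0d\cdot2^{5-5i}=2^{8-h}c_0d\leq\frac12,
\]
so $\varphi(X_1)\geq\varphi(X)/2$. If $x\in X_1$, then $F(x)$ is
disjoint from every $S_i$, and it contains no vertex $v$ with $q_v=0$.
Thus
\begin{equation}\label{eq:light}
\nu(F(x)\setminus W)\leq\sum_{i\geq h}2^{-i}d=2^{1-h}d\leq\frac18 .
\end{equation}

Finally, apply Theorem~\ref{thm:packing} to $X_1$ and to the weight
function that equals $\nu$ on $W$ and zero elsewhere, with $m=2^hd$
and $r=1/8$. Let $X'$ be a part with the largest value of $\varphi$.
For $x,x'\in X'$, the set $N(x)\sd N(x')$ has weight at most $1/4$
inside $W$, and at most $1/4$ outside $W$ by~\eqref{eq:light}. As
$2^h<1024c_0d$, we have
\[
\varphi(X')\geq\frac{\varphi(X)}{2\,(240\cdot2^hd)^d}
\geq(c_1d)^{-2d}\varphi(X)
\]
for a suitable absolute constant $c_1$. Since
$Z(X',\nu)\leq Z(X,\nu)$, the lemma follows.
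\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with VC-dimension at most $d$ and at least one
edge, and let $\varphi$ be a $c$-cohesive submeasure on $V(G)$. Then
\[
\varphi(V(G))\leq\omega(G)^{O(d\log(2d)+\log(1/c))}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma=c^{-1}(c_1d)^{2d}\,20^{5d}$. We prove the following
statement by induction on $i\geq0$.

\begin{quote}
If $\nu$ is a weight function and $X$ is a nonempty set with
$\varphi(X)\geq\Gamma^iZ(X,\nu)^5$, then $X$ contains a clique $K$
with $|K|\geq(5/4)^i$ and $\nu(\Mix(K))\leq1$.
\end{quote}

For $i=0$, take a single vertex. Assume the statement for $i$, and let
$\varphi(X)\geq\Gamma^{i+1}Z(X,\nu)^5$. The set $X'$ given by
Lemma~\ref{lem:local} satisfies
\begin{equation}\label{eq:budget}
c\,\varphi(X')\geq\Gamma^i\bigl(20^dZ(X',\nu)\bigr)^5 .
\end{equation}
In particular $\varphi(X')\geq1/c$, so there is a set $A\subseteq X'$
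as in the definition of a cohesive submeasure.

By Lemma~\ref{lem:Z}(1), $Z(A,4\nu)\leq4^dZ(X',\nu)$. Since
$\varphi(A)\geq c\,\varphi(X')$, inequality~\eqref{eq:budget} allows
us to apply the inductive hypothesis to $A$ and $4\nu$. We obtain a
clique $K_1\subseteq A$ with
\[
|K_1|\geq(5/4)^i\quad\text{and}\quad\nu(\Mix(K_1))\leq1/4 .
\]

Let $B=X'\cap D(K_1)$, so that $\varphi(B)\geq c\,\varphi(X')$. Let
$\mu$ equal $4/|K_1|$ on each vertex of $K_1$ and zero elsewhere. By
Lemma~\ref{lem:Z}(1) and (2),
$Z(B,4\nu+\mu)\leq5^d4^dZ(X',\nu)$. Using~\eqref{eq:budget} again, we
apply the inductive hypothesis to $B$ and $4\nu+\mu$. We obtain a
clique $K_2\subseteq B$ with
\[
|K_2|\geq(5/4)^i,\quad\nu(\Mix(K_2))\leq1/4,\quad\text{and}\quad
|K_1\cap\Mix(K_2)|\leq|K_1|/4 .
\]

Choose $x_1\in K_1$ and $x_2\in K_2$, and let
$K_1'=(K_1\cap N(x_2))\setminus\Mix(K_2)$. As $x_2\in D(K_1)$, we have
$|K_1'|\geq|K_1|/4$. Each vertex of $K_1'$ is adjacent to every vertex
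of $K_2$, and in particular it is not in $K_2$. So $K=K_1'\cup K_2$ is
a clique with at least $(5/4)^{i+1}$ vertices. Moreover,
\[
\Mix(K)\subseteq\Mix(K_1)\cup\Mix(K_2)\cup\bigl(N(x_1)\sd N(x_2)\bigr),
\]
and $x_1,x_2\in X'$. Hence $\nu(\Mix(K))\leq1/4+1/4+1/2=1$, which
completes the induction.

Now take $X=V(G)$ and $\nu=0$, and let $i$ be the least integer with
$(5/4)^i>\omega(G)$. Since $\omega(G)\geq2$, we have
$i\leq5\log\omega(G)$. The conclusion of the statement is false for
this $i$, so
$\varphi(V(G))<\Gamma^i\leq\omega(G)^{5\log\Gamma}$.
\end{proof}

\section{\texorpdfstring{$\chi$}{Chi}-dense classes with bounded
VC-dimension}\label{sec:dense}

Our first application takes $\varphi=\chi$. It needs the defining
property of $\chi$-dense classes for only one value of $\eps$.

\begin{theorem}\label{thm:dense}
Let $G$ have VC-dimension at most $d$, let $\eps=1/(8c_0d)$, and let
$0<\delta\leq1$. Suppose that every nonempty induced subgraph $H$ of
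$G$ has an $(\eps,\chi)$-dense induced subgraph with chromatic number
at least $\delta\chi(H)$. Then
\[
\chi(G)\leq\omega(G)^{O(d\log(2d)+\log(1/\delta))}.
\]
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. By Theorem~\ref{thm:main}, it is
enough to show that $\chi$ is $c$-cohesive for $c=\delta/(16c_0d)$.

Let $\chi(X)\geq1/c$, and let $A\subseteq X$ induce an
$(\eps,\chi)$-dense graph with $\chi(A)\geq\delta\chi(X)$. Then
$\chi(A)\geq16c_0d$. Consider a nonempty $K\subseteq A$. Apply
Theorem~\ref{thm:net} with $U=V$, $W=K$, unit weights, $m=|K|$ and
$r=|K|/2$. It gives a set $S\subseteq K$ with $|S|\leq4c_0d$ that
intersects $V\setminus N(x)$ for every $x\notin D(K)$. So each vertex
of $A\setminus D(K)$ belongs to $S$ or is a non-neighbor of a vertex
of $S$. It follows that
\[
\chi(A\setminus D(K))\leq|S|\bigl(1+\eps\chi(A)\bigr)
\leq\frac{\chi(A)}{4}+\frac{\chi(A)}{2}.
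\]
Hence $\chi(X\cap D(K))\geq\chi(A)/4\geq c\,\chi(X)$.
\end{proof}

\begin{corollary}\label{cor:dense}
Every $\chi$-dense class with bounded VC-dimension is polynomially
$\chi$-bounded.
\end{corollary}

Theorem~\ref{thm:dense} concerns a single graph, so $\delta$ may depend
on $G$. For instance, if $1/\delta$ is polynomial in $\omega(G)$, it
gives a quasi-polynomial bound.

\section{Coloring graphs with bounded mim-width}\label{sec:mim}

Fox and Pach~\cite{FP} color string graphs by finding either a small
separator or a large complete bipartite subgraph. We follow the same
alternative, but exact complete pairs of linear size are not available
here. Theorem~\ref{thm:main} allows us to work with dense pairs
instead. The separators are handled by the choice of the submeasure.

For $0<\eps\leq1/2$ and a nonempty $X\subseteq V$, let
\[
\varphi_\eps(X)=\max_{\emptyset\neq Y\subseteq X}
\frac{|Y|^{1-\eps}}{\alpha(Y)},
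\]
and let $\varphi_\eps(\emptyset)=0$. This is a submeasure, because
$t\mapsto t^{1-\eps}$ is subadditive and $\alpha$ is monotone. A set
$Y$ that attains the maximum is called a \emph{core} of $X$.

\begin{lemma}\label{lem:core}
Let $G$ have $n$ vertices, and let $Y$ be a core of a set
$X\subseteq V$.
\begin{enumerate}[(1)]
\item $\chi(G)\leq\eps^{-1}n^{\eps}\varphi_\eps(V)$.
\item $\varphi_\eps(Y')\geq\varphi_\eps(X)\,|Y'|/|Y|$ for every
$Y'\subseteq Y$.
\item If $(S,P_1,P_2)$ is a partition of $Y$ in which $P_1$ and $P_2$
are anticomplete and have size at most $2|Y|/3$, then
$|S|\geq\eps|Y|/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), remove maximum stable sets one at a time. When $m\geq 1$
vertices remain, we remove at least $m^{1-\eps}/\varphi_\eps(V)$ of
them. By concavity, $m^\eps$ decreases by at least
$\eps m^{\eps-1}\cdot m^{1-\eps}/\varphi_\eps(V)=\eps/\varphi_\eps(V)$.
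So there are at most $\eps^{-1}n^\eps\varphi_\eps(V)$ steps.

Part (2) follows from $\alpha(Y')\leq\alpha(Y)$ and from
$t^{1-\eps}\geq t$ for $0\leq t\leq1$.

For (3), let $t_i=|P_i|/|Y|\leq2/3$. Since $Y$ is a core,
\[
\alpha(P_i)\geq t_i^{1-\eps}\alpha(Y)\geq(3/2)^\eps\,t_i\,\alpha(Y).
\]
As $\alpha(P_1)+\alpha(P_2)\leq\alpha(Y)$, we get
$t_1+t_2\leq(2/3)^\eps\leq1-\eps/3$, where the last inequality holds
by convexity in $\eps$.
\end{proof}

The next lemma turns a dense pair into a set of the kind required for
cohesiveness. The two given sets need not be disjoint.

\begin{lemma}\label{lem:pair}
Let $G$ have VC-dimension at most $d$, and let $0<\eta\leq1$. Let
$A_0,B\subseteq V$ be nonempty sets such that each vertex of $A_0$ has
at least $\eta|B|$ neighbors in $B$. Then there is $A\subseteq A_0$
with $|A|\geq(\eta/120)^d|A_0|$ such that
$|B\cap D(K)|\geq\eta|B|/2$ for every nonempty $K\subseteq A$.
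\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:packing} to $A_0$, with weight one on $B$ and
zero elsewhere, $m=|B|$ and $r=\eta|B|/4$. Let $A$ be a largest part,
and let $B_0=N(x_A)\cap B$. Then $|B_0|\geq\eta|B|$, and
$|B_0\setminus N(a)|\leq|B_0|/4$ for every $a\in A$. So, for a
nonempty $K\subseteq A$, at most $|K||B_0|/4$ pairs
$(a,b)\in K\times B_0$ satisfy $b\notin N(a)$. Each
$b\in B_0\setminus D(K)$ lies in more than $|K|/2$ of these pairs.
Thus $|B_0\setminus D(K)|\leq|B_0|/2$.
\end{proof}

\begin{theorem}\label{thm:mim}
Let $G$ be a graph with $n$ vertices and mim-width at most $k$, and
let $0<\eps\leq1/2$. Then
\[
\chi(G)\leq n^{\eps}\,\omega(G)^{O(k\log(2k)+\log(1/\eps))}.
\]
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. We show that $\varphi_\eps$ is
$c$-cohesive for
\[
c=(240k)^{-6k}\,\frac{\eps^2}{36k^2}.
\]
Let $\varphi_\eps(X)\geq1/c$, let $Y$ be a core of $X$, and let
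$y=|Y|$. Then $y\geq2$, so $Y$ has a partition $(Y_1,Y_2)$ as in
Lemma~\ref{lem:mim}(1). By the \emph{degree} of a vertex of $Y_1$ we
mean its number of neighbors in $Y_2$.

Let $t=\eps y/(6k)$, and let $L$ be the set of vertices of $Y_1$ with
degree less than $t$. By Lemma~\ref{lem:mim}(1),
$|N(L)\cap Y_2|\leq kt=\eps y/6$. The sets $L$ and
$Y_2\setminus N(L)$ are anticomplete, so Lemma~\ref{lem:core}(3) gives
\[
|Y_1\setminus L|+|N(L)\cap Y_2|\geq\eps y/3.
\]
Hence $|Y_1\setminus L|\geq\eps y/6$.

The degrees in $Y_1\setminus L$ lie between $t$ and $y$, so they are
covered by at most $1+\log(6k/\eps)\leq6k/\eps$ intervals of the form
$[2^jt,2^{j+1}t)$. Thus there are $s\geq t$ and a set
$A_0\subseteq Y_1$ with $|A_0|\geq\eps^2y/(36k)$ whose degrees all lie
in $[s,2s)$. Let $B=N(A_0)\cap Y_2$. By Lemma~\ref{lem:mim}(1) again,
$s\leq|B|\leq2ks$. So we can apply Lemma~\ref{lem:pair} with
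$\eta=1/(2k)$ and, by Lemma~\ref{lem:mim}(2), with $d=6k$. It gives a
set $A\subseteq A_0$ with $|A|\geq cy$ such that
\[
|Y\cap D(K)|\geq\frac{|B|}{4k}\geq\frac{\eps y}{24k^2}\geq cy
\]
for every nonempty $K\subseteq A$. By Lemma~\ref{lem:core}(2), the set
$A$ satisfies both conditions in the definition of a $c$-cohesive
submeasure.

Theorem~\ref{thm:main} now yields
$\varphi_\eps(V)\leq\omega(G)^{O(k\log(2k)+\log(1/\eps))}$. We
conclude with Lemma~\ref{lem:core}(1), as
$1/\eps\leq\omega(G)^{\log(1/\eps)}$.
\end{proof}

\begin{corollary}\label{cor:mim}
Let $G$ be a graph with $n\geq4$ vertices and mim-width at most $k$.
Then
\[
\chi(G)\leq\omega(G)^{O(k\log(2k)+\log\log n)}.
\]
Moreover, for every $0<\eps\leq 1$ there is $\delta>0$, depending only
on $k$ and $\eps$, such that $\alpha(G)\geq n^{1-\eps}$ or
$\omega(G)\geq n^\delta$.
\end{corollary}

\begin{proof}
For the first claim, take $\eps=1/\log n$ in Theorem~\ref{thm:mim}, so
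that $n^\eps=2$, which is at most $\omega(G)$ unless $G$ is edgeless.
For the second, the theorem gives
$n/\alpha(G)\leq\chi(G)\leq n^{\eps/2}\omega(G)^C$ for some
$C=C(k,\eps)$, and we take $\delta=\eps/(2C)$.
\end{proof}

\begin{remark}
The exponent of $\omega(G)$ in Theorem~\ref{thm:mim} must grow at
least linearly with $k$. Let $s=\lfloor(k+1)/2\rfloor$, and let $H$ be
the random graph on $n$ vertices with edge probability $n^{-3/s}$. Its
expected number of subgraphs $K_{s,s}$ is at most $n^{-s}$, and the
usual union bound gives $\alpha(H)\leq n^{4/s}$ with probability
tending to one. For large $n$, fix an outcome with no $K_{s,s}$ and
with this bound on $\alpha(H)$, and let $G$ be its complement. An
induced matching of size $2s$ in any cut of $G$ would give a $K_{s,s}$
in $H$, so $G$ has mim-width at most $k$. Also $\alpha(G)<2s$. Hence
$\chi(G)\geq n/(2s)\geq n^{1/2}\omega(G)^{s/8}/(2s)$.
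\end{remark}

\subsection{Extending the bound to graphs that exclude an induced
minor}\label{sec:minor}

A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained
from $G$ by deleting vertices and contracting edges. Korhonen and
Lokshtanov proved the following separator theorem.

\begin{theorem}\emph{\cite{KL}}\label{thm:sep}
For every graph $H$ there is $c_H\geq1$ with the following property.
If a graph with $n\geq2$ vertices and $m$ edges does not have $H$ as
an induced minor, then its vertex set has a partition $(S,P_1,P_2)$
such that $|S|\leq c_H\sqrt m$, and $P_1$ and $P_2$ are anticomplete
and have size at most $2n/3$.
\end{theorem}

\begin{theorem}\label{thm:minor}
Let $G$ be a graph with $n$ vertices and VC-dimension at most $d$ that
does not have $H$ as an induced minor, and let $0<\eps\leq1/2$. Then
\[
\chi(G)\leq n^\eps\,\omega(G)^{O(d\log(c_Hd/\eps))}.
\]
\end{theorem}

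\begin{proof}
We may assume that $G$ has an edge. Let $\eta=(\eps/(3c_H))^2$ and
$c=(\eta/120)^{d+1}$. Let $\varphi_\eps(X)\geq1/c$, let $Y$ be a core
of $X$, and let $y=|Y|\geq2$. By Theorem~\ref{thm:sep} and
Lemma~\ref{lem:core}(3), the set $Y$ spans at least $\eta y^2$ edges.
Let $A_0$ be the set of vertices of $Y$ with at least $\eta y$
neighbors in $Y$. Summing degrees gives
$2\eta y^2\leq|A_0|y+\eta y^2$, so $|A_0|\geq\eta y$.

Lemma~\ref{lem:pair}, with $B=Y$, provides $A\subseteq Y$ such that
$|A|\geq cy$ and $|Y\cap D(K)|\geq cy$ for every nonempty
$K\subseteq A$. By Lemma~\ref{lem:core}(2), $\varphi_\eps$ is
$c$-cohesive. The bound follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:core}(1), as before.
\end{proof}

Some dependence on $n$ is necessary in Theorem~\ref{thm:minor}.
Intersection graphs of segments in the plane have bounded VC-dimension
and exclude the $1$-subdivision of $K_5$ as an induced minor, and they
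include triangle-free graphs of arbitrarily large chromatic
number~\cite{Pawlik}.

\section{Graphs with small mim-width that are far from
\texorpdfstring{$\chi$}{chi}-dense}\label{sec:example}

If classes of bounded mim-width were $\chi$-dense, then
Corollary~\ref{cor:dense} would remove the factor $n^\eps$ from
Theorem~\ref{thm:mim}. The following family shows that they are not.

Let $p\geq2$ and $m=(p^2)^{p^2}+1$. The elements of $[m]^p$ are called
\emph{words}, and those of $[p]\times[p]$ are called \emph{labels}.
For distinct words $u,u'$, let $\ell(u,u')$ be the first position in
which they differ. The vertices of $G_p$ are the triples $(u,j,a)$,
where $u$ is a word and $(j,a)$ is a label. Vertices with the same
word are nonadjacent. If $u\neq u'$ and $\ell=\ell(u,u')$, then
$(u,j,a)$ and $(u',j',a')$ are adjacent exactly when
\begin{itemize}
\item $j\neq j'$ and $j,j'\leq\ell$, or
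\item $j=j'=\ell$ and $a\neq a'$.
\end{itemize}

\begin{proposition}\label{prop:example}
The graph $G_p$ has mim-width at most $3$ and chromatic number at
least $p^2$, and $\chi(N(v))\leq2p$ for each of its vertices $v$.
\end{proposition}

\begin{proof}
Take the rooted tree of the prefixes of the words, and attach to each
word its $p^2$ vertices as leaves. Refine this tree arbitrarily to a
binary tree and suppress the root. Each cut of the resulting branch
decomposition has a side $A$ of one of two kinds. Either all vertices
of $A$ have the same word, or $A$ consists of all vertices whose word
starts with a fixed prefix followed by a symbol from a fixed set.

In both cases, for a vertex $y=(u',j',a')\notin A$ with a neighbor in
$A$, the number $\ell(u,u')$ is the same for all words $u$ that occur
in $A$. Call it $\ell(y)$, and note that $j'\leq\ell(y)$. Let
$Q(y)=\{j'\}\times[p]$ if $j'<\ell(y)$, and $Q(y)=\{(j',a')\}$
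otherwise. A vertex of $A$ with label $(j,a)$ is adjacent to $y$ if
and only if $j\leq\ell(y)$ and $(j,a)\notin Q(y)$.

Let $x_1y_1,\dots,x_sy_s$ be an induced matching of the cut, with
$x_i\in A$ and $\ell(y_1)\leq\dots\leq\ell(y_s)$. The label of $x_i$
is not in $Q(y_i)$, but it is in $Q(y_{i'})$ for every $i'>i$. So the
sets $Q(y_2),\dots,Q(y_s)$ are distinct and contain the label of
$x_1$. Only two sets of this form contain a given label, and hence
$s\leq3$.

Next, consider a coloring of $G_p$ with colors in $[p^2]$. Each word
has a \emph{pattern}, namely the map from labels to colors given by
its vertices. There are at most $m-1$ patterns. We claim that for
every prefix $w$ of length $i$ there is a pattern $f$ such that some
word extending $w$ has pattern $f$ and, for each $\ell$ with
$i<\ell\leq p$, two words extending $w$ have pattern $f$ and first
differ in position $\ell$. This is clear for $i=p$. For $i<p$, by
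downward induction, two of the $m$ extensions of $w$ by one symbol
receive the same pattern, and this pattern works for $w$.

Let $f$ be the pattern obtained for the empty prefix. Given distinct
labels $(j,a)$ and $(j',a')$, choose words $u,u'$ with pattern $f$ and
$\ell(u,u')=\max\{j,j'\}$. Then $(u,j,a)$ and $(u',j',a')$ are
adjacent. So $f$ is injective, and the coloring uses all $p^2$ colors.

Finally, let $v$ be a vertex with word $u$. Each neighbor $(u',j',a')$
of $v$ has $j'\leq\ell(u,u')$. Give it the color $(1,j')$ if
$j'<\ell(u,u')$, and the color $(2,a')$ otherwise. The words of two
vertices of color $(1,j')$ agree in the first $j'$ positions, so these
vertices are nonadjacent. Now let $(u',j',a')$ and $(u'',j'',a')$ have
color $(2,a')$, with $j'\leq j''$. If $j'=j''$, they have the same
label. If $j'<j''$, then $\ell(u',u'')=j'<j''$. In both cases they are
nonadjacent. Thus $\chi(N(v))\leq2p$.
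\end{proof}

\begin{corollary}
The class of graphs with mim-width at most $3$ is not $\chi$-dense.
\end{corollary}

\begin{proof}
Let $F$ be a $(1/2,\chi)$-dense induced subgraph of $G_p$. Splitting
$F$ into a vertex, its neighbors and its non-neighbors gives
$\chi(F)\leq1+2p+\chi(F)/2$. So $\chi(F)\leq4p+2$, whereas
$\chi(G_p)\geq p^2$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

In graphs of bounded VC-dimension, dense pairs found at a constant
loss in a submeasure can be assembled into a clique of polynomial
size. This gives polynomial $\chi$-boundedness for all $\chi$-dense
classes of bounded VC-dimension. For bounded mim-width it gives a
polynomial bound up to a factor $n^\eps$, and by
Section~\ref{sec:example} this factor cannot be removed by proving
$\chi$-density.

We leave the following questions.

\begin{itemize}
\item Is every class of bounded mim-width polynomially
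$\chi$-bounded? As a first step, is the chromatic number of such
graphs bounded by a polynomial in $\omega$ and $\log n$?

\item Does Corollary~\ref{cor:dense} remain true without the
assumption on the VC-dimension?

\item Does every $\chi$-bounded class of bounded VC-dimension satisfy,
for each $\eps>0$, a bound of the form $\chi\leq n^\eps\omega^{C}$,
with $C$ depending only on the class and on $\eps$?

\item Can the term $k\log(2k)$ in Theorem~\ref{thm:mim} be replaced by
$k$?
\end{itemize}

\end{document}
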